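\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathabx,stmaryrd}
\usepackage{hyperref}

\newcommand{\av}[2]{\langle #1\rangle_{_{\scriptstyle #2}}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\cbmo}[1]{\vvvert #1\vvvert}
\newcommand{\catwo}[1]{\llbracket#1\rrbracket_{A_2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Rearrangement in averaging classes via the rising sun lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abdrakhmanov, Slavin, and Zatitskii showed that the constant of a function in the
averaging class generated by an even convex function $Q$ cannot grow under monotone
rearrangement. We give a short proof in which their Bellman induction and approximation
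arguments are replaced by one application of Riesz's rising sun lemma.
\end{abstract}

\maketitle

\section{Introduction}

Let $I=[0,1]$. The letters $J$ and $L$ stand for subintervals of $I$ of positive length,
and $\av{\phi}J=\frac1{|J|}\int_J\phi$. Fix an even convex function
$Q\colon\mathbb R\to[0,\infty)$. Such a function is continuous, and it is non-decreasing
on $[0,\infty)$. For a measurable $\phi\colon I\to\mathbb R$ and $c\in\mathbb R$, put
\[
V_c(\phi,J)=\av{Q(\phi-c)}J,\qquad
V(\phi,J)=\inf_{c\in\mathbb R}V_c(\phi,J),\qquad
W(\phi,I)=\sup_{J\subset I}V(\phi,J).
\]
Following~\cite{asz}, we say that the functions with $W(\phi,I)<\infty$ form an
\emph{averaging class}.

There are two main examples. For $Q(t)=|t|^p$, $1\le p<\infty$, the quantity
\[
\cbmo{\phi}_p=W(\phi,I)^{1/p}
=\sup_{J\subset I}\inf_c\,\av{|\phi-c|^p}J^{1/p}
\]
is one of the standard equivalent norms on $\BMO(I)$. For $Q(t)=e^{|t|}$ and a weight $w$,
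the quantity
\[
\catwo{w}=W(\log w,I)=\sup_{J\subset I}\inf_c\,\av{e^{|\log w-c|}}J
\]
is finite exactly when $w\in A_2(I)$, that is, when
$[w]_{A_2}=\sup_J\av wJ\av{w^{-1}}J<\infty$. Indeed,
$[w]_{A_2}^{1/2}\le\catwo w\le1+[w]_{A_2}$. The first inequality holds because
$e^{\pm x}\le e^{|x|}$, and the second follows from $e^{|x|}\le e^x+e^{-x}$ on choosing
$c=\log\av wJ$.

The decreasing rearrangement of $\phi$ is
\[
\phi^*(t)=\inf\{\lambda\colon|\{\phi>\lambda\}|\le t\},\qquad 0<t<1.
\]
It is real-valued, non-increasing, and equidistributed with $\phi$; for a weight,
$\log w^*=(\log w)^*$. Klemes~\cite{Klemes} showed that the classical $\BMO$ norm
$\sup_J\av{|\phi-\av\phi J|}J$ does not grow when $\phi$ is replaced by $\phi^*$. The
corresponding statement for averaging classes is the main result of~\cite{asz}, and our
purpose is to give it a simpler proof.

\begin{theorem}[{\cite[Theorem~1.2]{asz}}]\label{th1}
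For every measurable $\phi\colon I\to\mathbb R$,
\begin{equation}\label{main}
W(\phi^*,I)\le W(\phi,I).
\end{equation}
In particular, rearrangement maps each of $\BMO(I)$ and $A_2(I)$ into itself, with
\[
\cbmo{\phi^*}_p\le\cbmo{\phi}_p\quad(1\le p<\infty)
\qquad\text{and}\qquad
\catwo{w^*}\le\catwo w.
\]
\end{theorem}

Let us explain what is borrowed and what is new. From~\cite{asz} we take the reduction
of~\eqref{main}, by truncation, to an estimate for functions bounded on one side. The
difficulty lies in that estimate. In~\cite{asz} it is obtained for bounded functions and
strictly convex $Q$ by means of a splitting lemma, a Bellman function with a concavity
property, and a limit over successive partitions. Further limiting arguments then cover
general $Q$ and the intervals adjacent to the endpoints of $I$. We prove the estimate
directly, for all $Q$ and for unbounded functions, so none of these steps is needed.

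Our tool is the rising sun lemma of F.~Riesz~\cite{Riesz}. The idea of using it in
rearrangement problems is due to Klemes, and Korenovskii developed it for Muckenhoupt,
Gehring, and other classes~\cite{Kor1,Kor2}. Klemes applies the lemma to $\phi$ and
obtains intervals on which $\phi$ has a prescribed mean. The new point here is to apply it
to $Q'(\psi-c)$, where $\psi$ is a truncation of $\phi$. This produces intervals on which
a prescribed constant $c$ attains the infimum in the definition of $V$.

Among related results, we mention the theorem of Stolyarov and Zatitskiy~\cite{sz} on
classes generated by planar domains, whose method is adapted in~\cite{asz}, and the
rearrangement theorems for scale-dependent versions of $\BMO$ and $A_2$
in~\cite{sz_vmo} and~\cite{Gun}.

We prove the one-sided estimate in Section~\ref{one} and the theorem in
Section~\ref{two}.

\section{Proof of the one-sided estimate}\label{one}

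We use Riesz's lemma in the following form (cf.~\cite{Klemes,KLS}). The classical proof
is included for completeness.

\begin{lemma}[Rising Sun Lemma]\label{sun}
If $h\in L^1(I)$ and $\av hI\le0$, then there is an at most countable family of disjoint
intervals $L_k\subset I$ such that $\av h{L_k}=0$ for all $k$ and $h\le0$ almost
everywhere on $I\setminus\bigcup_kL_k$.
\end{lemma}

\begin{proof}
Let $H(t)=\int_0^th$, $r(t)=\min_{[0,t]}H$, and $m(t)=\max(r(t),H(1))$. The function $m$
is continuous and non-increasing, and it agrees with $H$ at $0$ and $1$. Let $L_k$ be the
components of the open set $U=\{H\ne m\}$. If $t\in U$, then $r(t)<H(t)$ or $r(t)<H(1)$,
and in either case $m$ is constant near $t$. Thus $m$ is constant on each $L_k$. Since
$H=m$ at the endpoints of $L_k$, we get $\int_{L_k}h=0$. On $I\setminus U$ the function
$H=m$ is non-increasing. Hence $h\le0$ at every non-isolated point of this set at which
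$H'=h$, and so almost everywhere on it.
\end{proof}

The next lemma takes the place of Lemma~2.5 of~\cite{asz} and of the lemmas leading up
to it.

\begin{lemma}\label{key}
Let $A\in\mathbb R$, $\eps>0$, and let $\psi\colon I\to[A,\infty)$ be a measurable
function with $W(\psi,I)\le Q(\eps)$. If $V_d(\psi,I)\le Q(\eps)$ for some $d<A+\eps$,
then $V_{A+\eps}(\psi,I)\le Q(\eps)$.
\end{lemma}

\begin{proof}
Put $c=A+\eps$ and $h=Q'(\psi-c)$, where $Q'$ is the right derivative of $Q$. By
convexity,
\begin{equation}\label{tan}
Q(\psi(s)-c)+(c-x)\,h(s)\le Q(\psi(s)-x),\qquad s\in I,\quad x\in\mathbb R.
\end{equation}
First take $x=d$. The right-hand side is integrable, and both terms on the left are
bounded below, since $c>d$ and $h\ge Q'(-\eps)$. Hence $h\in L^1(I)$. If $\av hI\ge0$,
integration gives $V_c(\psi,I)\le V_d(\psi,I)\le Q(\eps)$, as required.

If $\av hI<0$, take the intervals $L_k$ from Lemma~\ref{sun}. Averaging~\eqref{tan} over
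$L_k$ gives $V_c(\psi,L_k)\le V_x(\psi,L_k)$ for every $x$. Therefore,
\[
\av{Q(\psi-c)}{L_k}=V(\psi,L_k)\le Q(\eps).
\]
For almost every $s\notin\bigcup_kL_k$ we have $h(s)\le0$, and~\eqref{tan} with
$x=\psi(s)+\eps\ge c$ gives
\[
Q(\psi(s)-c)\le Q(-\eps)=Q(\eps).
\]
Adding the integrals over the intervals $L_k$ and over the rest of $I$, we obtain
$V_c(\psi,I)\le Q(\eps)$.
\end{proof}

\section{Proof of the theorem}\label{two}

What remains is the truncation argument of~\cite{asz}. Since Lemma~\ref{key} requires no
upper bound on $\psi$, we can treat all subintervals at once.

\begin{proof}[Proof of Theorem~\ref{th1}]
We may assume that $W(\phi,I)<\infty$ and that $Q$ is not constant. Then $Q$ takes every
value greater than $W(\phi,I)$, because $W(\phi,I)\ge Q(0)$. It is therefore enough to
show that $V(\phi^*,J)\le Q(\eps)$ for every open interval $J\subset(0,1)$ and every
$\eps>0$ with $Q(\eps)>W(\phi,I)$.

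Let $A=\inf_J\phi^*$ and $B=\sup_J\phi^*$; the values $A=-\infty$ and $B=+\infty$ are
allowed. If $B-A\le2\eps$, then $|\phi^*-\frac{A+B}2|\le\eps$ on $J$, and we are done.
Suppose that $B-A>2\eps$, and put
\[
T(x)=\min(B,\max(A,x)),\qquad \psi=T\circ\phi.
\]
The function $T\colon\mathbb R\to\mathbb R$ is $1$-Lipschitz, so
$V_{T(x)}(\psi,L)\le V_x(\phi,L)$ for all $x$ and $L$. Hence
$W(\psi,I)\le W(\phi,I)<Q(\eps)$. In particular, $V_d(\psi,I)\le Q(\eps)$ for some
$d\in\mathbb R$.

We claim that there is $c\in\mathbb R$ such that
\begin{equation}\label{c}
A+\eps\le c\le B-\eps\qquad\text{and}\qquad V_c(\psi,I)\le Q(\eps).
\end{equation}
If $A+\eps\le d\le B-\eps$, take $c=d$. If $d<A+\eps$, then $A$ is finite, and
$c=A+\eps$ works by Lemma~\ref{key}. If $d>B-\eps$, then $B$ is finite. Since $Q$ is
even, the lemma applies with $-\psi,-B,-d$ in place of $\psi,A,d$, and it shows that
$c=B-\eps$ works.

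The function $T\circ\phi^*$ is equidistributed with $\psi$ and equals $\phi^*$ on $J$.
As $\phi^*$ is monotone, outside $J$ this function takes only the values $A$ and $B$,
which are at distance at least $\eps$ from $c$. Thus, by~\eqref{c},
\[
Q(\eps)\ge V_c(\psi,I)=\int_IQ(T\circ\phi^*-c)
\ge|J|\,V_c(\phi^*,J)+(1-|J|)\,Q(\eps).
\]
It follows that $V(\phi^*,J)\le V_c(\phi^*,J)\le Q(\eps)$, which proves~\eqref{main}.
The statements about $\BMO$ and $A_2$ are the cases $Q(t)=|t|^p$ and $Q(t)=e^{|t|}$,
$\phi=\log w$.
\end{proof}

\begin{remark}
Only Lemma~\ref{sun} uses the fact that the domain of $\phi$ is an interval.
Korenovskyy, Lerner, and Stokolos~\cite{KLS} proved that this lemma remains true with $I$
replaced by $[0,1]^n$ and the intervals $L_k$ by rectangles with sides parallel to the
axes. The same proof therefore shows that, for every measurable
$\phi\colon[0,1]^n\to\mathbb R$,
\[
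W(\phi^*,I)\le\sup_R\,\inf_c\,\av{Q(\phi-c)}R,
\]
where $R$ runs over all such rectangles in $[0,1]^n$.
\end{remark}

\end{document}
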